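\documentclass[12pt, leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Push}{{\rm Push}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\bf \Large Congruence completions of mapping class groups\\[2pt] at two primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{Key words: mapping class groups, pro-$\cC$ congruence topology, point-pushing, transvections, outer Galois representations}

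{\small
{\bf Abstract.} Let $\cC$ be a class of finite groups closed under subgroups, quotients and extensions. Boggi asked for which $\cC$ the $\cC$-congruence topology of a mapping class group induces the pro-$\cC$ topology on the point-pushing subgroup. We show that this happens only for the class of all finite groups and for the classes of $p$-groups. For every other class, the $\cC$-congruence subgroup property fails for all infinite mapping class groups. The reason is that, for any two primes $p \neq q$, every finite group is a section of the monodromy group of a three-step solvable $\{p,q\}$-quotient of the surface group. Two steps never suffice. We prove the same for the Galois action on the fundamental group of $\mathbb{P}^1 \setminus \{0,1,\infty\}$.
}

\sect{Introduction}

Let $S = S_{g,n}$ be a connected oriented surface of genus $g$ with $n$ punctures, where $2g-2+n>0$. Let $\Gamma(S)$ be its pure mapping class group and let $\Pi := \pi_1(S,x)$. By a {\em class} $\cC$ we mean a class of finite groups which contains a non-trivial group and is closed under subgroups, quotients and extensions. The basic examples are the class $\cF$ of all finite groups and the class $(p)$ of finite $p$-groups. The action on the pro-$\cC$ completion of $\Pi$ gives a representation
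$$ \Gamma(S) \longrightarrow \Out(\widehat{\Pi}^{\cC}), \leqno{(0.1)}$$
and the closure $\check{\Gamma}(S)^{\cC}$ of its image is called the {\em $\cC$-congruence completion} of $\Gamma(S)$. These groups were studied systematically by Boggi ([B]). One says that $\Gamma(S)$ has the {\em $\cC$-congruence subgroup property} if some open subgroup of $\check{\Gamma}(S)^{\cC}$ is the pro-$\cC$ completion of its intersection with $\Gamma(S)$ ([B; Definition 1.2]).

Set $S_x := S \setminus \{x\}$. Pushing $x$ along loops gives an embedding $\Push : \Pi \rightarrow \Gamma(S_x)$, and we write $\check{\Pi}^{\cC}$ for the closure of its image in $\check{\Gamma}(S_x)^{\cC}$. The group $\Gamma(S_x)$ has a second completion $\check{\Gamma}(S,x)^{\cC}$, namely its closure in $\Aut(\widehat{\Pi}^{\cC})$. By [B; \S 2.2], there are natural epimorphisms
$$ \check{\Gamma}(S_x)^{\cC} \longrightarrow \check{\Gamma}(S,x)^{\cC}, \qquad \check{\Pi}^{\cC} \longrightarrow \widehat{\Pi}^{\cC}, \leqno{(0.2)}$$
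the second being a restriction of the first. They are isomorphisms for $\cC = \cF$ and $\cC = (p)$. Thus, for these classes, the Birman exact sequence survives completion and one can argue by induction on the number of punctures.

The congruence subgroup property for $\cF$ is due to Asada in genus at most one ([As]) and to Boggi in genus two. Hoshi and Iijima showed that $\Gamma(S_{1,1})$ has the property for $(2)$ and does not have it for $(p)$ with $p \geq 11$ ([HI]). For classes containing $\Z/2\Z$, Boggi proved a weak form of the property for the hyperelliptic mapping class groups of punctured surfaces, and he proved the property itself for $\cF$ and $(2)$ ([B; Theorem 1.4]). The following two questions are left open in the introduction of [B]:

\medskip\noindent
(I) For which classes $\cC$ are the maps (0.2) isomorphisms?\\
(II) Does the $\cC$-congruence subgroup property hold for further classes $\cC$?

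\medskip\noindent
For the class of all solvable groups, Boggi gave negative answers by using the quotients ${\rm Sp}_{2g}(\F_l)$ for infinitely many primes $l$ ([B; Proposition 2.5]). That argument does not apply to a class which involves only finitely many primes, or which contains these symplectic groups.

In this paper we answer (I) for all classes and (II) for all classes other than the classes $(p)$. Both answers follow from one statement: {\em for any primes $p \neq q$ and any $S$, every finite group is a section of the image of $\Push(\Pi)$ in the outer automorphism group of a characteristic $\{p,q\}$-quotient of $\pi_1(S_x)$ of derived length three.} The same holds for $\Gamma(S)$ acting on $\Pi$, unless $S = S_{0,3}$. Hence the maps (0.2) are isomorphisms only for $\cF$ and $(p)$, and no other class has the congruence subgroup property. This settles (II) in the setting of [B; Theorem 1.4], where $\Z/2\Z \in \cC$. We prove nothing new about the congruence subgroup problems for $\cF$ and $(p)$ themselves.

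Masbaum and Reid showed, by means of quantum representations, that every finite group is involved in the mapping class group of a closed surface of positive genus ([MR]). Large images on the homology of finite coverings were obtained by A'Campo ([AC]), Looijenga ([Lo]) and Grunewald, Larsen, Lubotzky and Malestein ([GLLM]), and for point-pushing groups by Lawrence and Venkatesh ([LV]) and Salter and Tshishiku ([ST]). Where they apply, these theorems are more precise than ours, and the use of lifted Dehn twists as transvections comes from this circle of ideas. Here both the surface, which may be as small as $S_{0,3}$ or $S_{1,1}$, and the two primes are prescribed. We do not determine any image. Instead we choose a character of an abelian covering so that it removes all components but one from each of a given set of multitwists, and cancels all unwanted intersections between the remaining curves.

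The paper is arranged as follows. Section 1 contains the group theory needed to pass to coverings, and shows that derived length two is not enough. In Section 2, we construct the character and obtain alternating sections from multitwists. In Section 3, we apply this to point-pushing groups (Theorem 3.1.2) and to one-holed tori (Theorem 3.2.1), and answer (I) and (II) (Theorem 3.3.1 and Corollary 3.3.2). In Section 4, we prove the corresponding result for the outer Galois representation of $\mathbb{P}^1 \setminus \{0,1,\infty\}$ (Theorem 4.2.1).

\medskip\noindent
{\it Notation.} Two distinct primes $p$ and $q$ are fixed, except in statements about classes. The letters $L, M, N$ denote powers of $q$. The alternating group of degree $r$ is denoted by $A_r$, and we always take $r \geq 5$. Surfaces are connected, oriented and of finite type. We write $T_c$ for the Dehn twist about a simple closed curve $c$, and $\langle\;,\;\rangle$ for the intersection form. Subgroups of profinite groups are closed.

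\sect{1. Solvable quotients and their automorphisms}

In this section, $\Pi$ is any finitely generated group, discrete or profinite.

\head{1.1. Sections and verbal quotients.} A {\em section} of a finite group $G$ is a quotient of a subgroup of $G$. We shall often use the following standard fact:
$$ \begin{array}{l}\mbox{if $K$ is normal in $G$, a simple section of $G$}\\ \mbox{is a section of $K$ or of $G/K$.}\end{array} \leqno{(1.1.1)}$$
Every finite group embeds in some $A_r$, so it is enough to produce alternating sections.

For an integer $e \geq 1$, let $\Pi[e]$ be the subgroup generated by all commutators and all $e$-th powers. It is characteristic and of finite index. We set
$$ Q_M(\Pi) := \Pi/\Pi[M][p], \qquad Q_{N,M}(\Pi) := \Pi/\Pi[N][M][p]. \leqno{(1.1.2)}$$
These are finite solvable $\{p,q\}$-groups, of derived length at most two and three respectively. Let $Q$ be one of them, and let $\Lambda$ be a group with a homomorphism to $\Aut(\Pi)$ or $\Out(\Pi)$. We say that $\Lambda$ {\em involves $A_r$ on $Q$} if $A_r$ is a section of the image of $\Lambda$ in $\Out(Q)$. Since $Q$ is solvable, (1.1.1) shows that we may use $\Aut(Q)$ in place of $\Out(Q)$ when $\Lambda$ acts by automorphisms.

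\head{Lemma 1.1.3.} {\em Let $\Lambda$ act on $\Pi$ by automorphisms.}\\
(1) {\em Let $\Pi[N] \subset \Pi_1 \subset \Pi$ and let $\theta : \Pi_1 \rightarrow \Pi_2$ be a surjective homomorphism. Suppose that $\Lambda$ preserves $\Pi_1$ and ${\rm Ker}(\theta)$. If $\Lambda$ involves $A_r$ on $Q_M(\Pi_2)$, then it involves $A_r$ on $Q_{N,M}(\Pi)$.}\\
(2) {\em Let $\Pi_0$ be a subgroup which is preserved by $\Lambda$ and is a retract of $\Pi$. If $\Lambda$ involves $A_r$ on $Q_{N,M}(\Pi_0)$, then it involves $A_r$ on $Q_{N,M}(\Pi)$.}

\pf (1) We have $\Pi[N][M][p] \subset \Pi_1[M][p]$ and $\theta(\Pi_1[M][p]) = \Pi_2[M][p]$. So an element of $\Lambda$ which acts trivially on $Q_{N,M}(\Pi)$ acts trivially on $Q_M(\Pi_2)$. Hence the image of $\Lambda$ in $\Aut(Q_{N,M}(\Pi))$ maps onto its image in $\Aut(Q_M(\Pi_2))$.\\
(2) Applying the retraction, we get $\Pi_0 \cap \Pi[N][M][p] = \Pi_0[N][M][p]$. We conclude as in (1). $\;\;\Box$

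\medskip
We shall apply (1) in the following way. Let $Y_1 \rightarrow X$ be a covering of surfaces, and let $Y_2$ be obtained from $Y_1$ by filling in some punctures. Suppose that a homeomorphism $h$ of $X$ has a lift $\tilde{h}$ to $Y_1$ which extends to a homeomorphism of $Y_2$. A path in $Y_1$ from the base point to its image under $\tilde{h}$ then gives compatible automorphisms of $\pi_1(X)$, $\pi_1(Y_1)$ and $\pi_1(Y_2)$. We take for $\Lambda$ the group generated by such automorphisms, for a given set of homeomorphisms $h$.

\head{1.2. Metabelian quotients.} The next proposition shows that the derived length in our theorems cannot be lowered. For $S_{1,1}$, much more is known about metabelian quotients ([BL], [CD]).

\head{Proposition 1.2.1.} {\em For each $d$, there is an $r$ such that $A_r$ is not a section of $\Aut(G)$ for any finite metabelian group $G$ with $d$ generators.}

\pf Let $G'$ be the derived subgroup and let $e := d^2$. An automorphism which is trivial on $G/G'$ acts on $G'$ as an automorphism of $\Z[G/G']$-modules. Those which are trivial on both $G/G'$ and $G'$ form an abelian group. Each of $G/G'$ and $G'$ is a finite module $W$ with at most $e$ generators over a commutative ring. The automorphisms of $W$ which are trivial on $W/{\rm rad}\,W$ form a nilpotent group, and $\Aut(W/{\rm rad}\,W)$ is a product of general linear groups of degree at most $e$ over finite fields. So, by (1.1.1), if $A_r$ is a section of $\Aut(G)$, it is a section of ${\rm GL}_e(F)$ for a finite field $F$.

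Choose $l \in \{2,3\}$ different from the characteristic of $F$. An $l$-subgroup of ${\rm GL}_e(F)$ is monomial over $\overline{F}$, so it has an abelian normal subgroup with at most $e$ generators and of index at most $e!$. Its elementary abelian sections therefore have rank at most $e + \log_2 e!$. Since $A_r$ contains $(\Z/l\Z)^{\lfloor r/4 \rfloor}$, this bounds $r$. $\;\;\Box$

\sect{2. Multitwists and transvections}

\noindent{\bf 2.1. Admissible systems.} Let $Y$ be a surface and let $c_1, \dots, c_{2r}$ be oriented simple closed curves on $Y$ which meet transversally and have no triple points. Set $C := c_1 \cup \cdots \cup c_{2r}$. For each $i$, let $D_i$ be a non-empty finite set of simple closed curves, disjoint from each other and from $c_i$, and let
$$ \varphi_i := T_{c_i} \prod_{d \in D_i} T_d^{k_d} \qquad (k_d \in \Z). \leqno{(2.1.1)}$$
We call a pair of curves {\em balanced} if the number of their positive crossings and the number of their negative crossings are both divisible by $q$. In particular, disjoint curves are balanced. We call $\varphi_1, \dots, \varphi_{2r}$ an {\em admissible system} if the following conditions hold:

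\medskip\noindent
(a) The map $H_1(C,\Z) \rightarrow H_1(Y,\Z)$ is injective.\\
(b) If $|i-j| > 1$, the pair $c_i, c_j$ is balanced. The curves $c_i, c_{i+1}$ either meet in exactly one point, or meet and are balanced.\\
(c) No $d \in D_1 \cup \cdots \cup D_{2r}$ has its class in the image of $H_1(C,\Q) \rightarrow H_1(Y,\Q)$.

\medskip\noindent
Note that (a) holds if every component of $Y \setminus C$ contains a puncture, because then $H_2(Y,C;\Z) = 0$.

\head{2.2. Alternating sections.} The following proposition is the main step.

\head{Proposition 2.2.1.} {\em The group generated by an admissible system $\varphi_1, \dots, \varphi_{2r}$ involves $A_r$ on $Q_M(\pi_1(Y))$ for some $M$.}

\pf Let $\mu$ be the group of roots of unity of $q$-power order in $\overline{\F}_p$, and let $\mu_M$ be its subgroup of order $M$.

\medskip\noindent
{\em Step 1. Choice of a character.} For $i<j$ and $P \in c_i \cap c_j$, let $\varepsilon_P = \pm 1$ be the sign of the crossing. We attach to $P$ a label $t_P \in \mu_q$. If the pair is balanced, we divide its crossings into sets of $q$ crossings of equal sign, and label each set bijectively by $\mu_q$. There is one exception: when $j = i+1$, all crossings in one of the sets get the label $1$. If the curves meet in one point, it gets the label $1$. By (b),
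$$ b_{ij} := \sum_{P \in c_i \cap c_j} \varepsilon_P t_P = \sum_{P \in c_i \cap c_j} \varepsilon_P t_P^{-1} = \left\{ \begin{array}{ll} \pm 1 \mbox{ or } \pm q & (j = i+1),\\ 0 & (j > i+1). \end{array}\right. \leqno{(2.2.1.1)}$$
In particular $b_{i,i+1} \in \F_p^{\times}$.

Take the disjoint union of the spaces $c_i \times \mu_q$. For each $P \in c_i \cap c_j$ with $i<j$, identify $(P,\zeta) \in c_j \times \mu_q$ with $(P, t_P\zeta) \in c_i \times \mu_q$. The result is a principal $\mu_q$-covering of $C$. Its monodromy is a character of $H_1(C,\Z)$ which is trivial on each $c_i$. By (a) and the divisibility of $\mu$, it extends to a character $\chi_0 : H_1(Y,\Z) \rightarrow \mu$.

By (c), there is a homomorphism $\lambda : H_1(Y,\Z) \rightarrow \Z$ which vanishes on $H_1(C,\Z)$ and on none of the finitely many curves $d \in \bigcup_i D_i$. Set $\chi := \chi_0 \cdot \xi^{\lambda}$, where $\xi \in \mu$ has sufficiently large order. Then
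$$ \chi = \chi_0 \;\mbox{ on } H_1(C,\Z), \qquad \chi(d) \neq 1 \;\mbox{ for all } d \in \textstyle\bigcup_i D_i. \leqno{(2.2.1.2)}$$
Let $\mu_M$ be the image of $\chi$; it contains $\mu_q$. Let $Z \rightarrow Y$ be the corresponding connected cyclic covering, with deck transformations $\delta_{\zeta}$ $(\zeta \in \mu_M)$. Its restriction to $C$ is given by the gluing above, with $\mu_M$ in place of $\mu_q$. Let $\tilde{c}_i$ be the lift $c_i \times \{1\}$ of $c_i$.

\medskip\noindent
{\em Step 2. Transvections.} Let
$$ V := \{ v \in H_1(Z,\overline{\F}_p) \;|\; \delta_{\zeta} v = \zeta v \mbox{ for all } \zeta \in \mu_M \},$$
and define $v_i \in V$ and linear forms $f_i$ on $V$ by
$$ v_i := \sum_{\zeta \in \mu_M} \zeta^{-1} [\delta_{\zeta}\tilde{c}_i], \qquad f_i(v) := \langle \tilde{c}_i, v \rangle. $$
Let $i<j$. Over $P \in c_i \cap c_j$, the curve $\tilde{c}_i$ meets $\delta_{\zeta}\tilde{c}_j$ exactly when $\zeta = t_P^{-1}$, and $\tilde{c}_j$ meets $\delta_{\zeta}\tilde{c}_i$ exactly when $\zeta = t_P$. Distinct lifts of $c_i$ are disjoint. Therefore
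$$ f_i(v_i) = 0, \qquad f_i(v_j) = b_{ij}, \qquad f_j(v_i) = -b_{ij} \qquad (i<j). \leqno{(2.2.1.3)}$$
The matrix $(f_i(v_j))$ has determinant $\prod_{j=1}^r b_{2j-1,2j}^2 \neq 0$. So the $v_i$ are linearly independent and the $f_i$ are non-zero.

For $d \in D_i$, let $e_d$ be the order of $\chi(d)$. Then $\varphi_i^M$ lifts to the multitwist
$$ \psi_i := \prod_{\zeta \in \mu_M} T_{\delta_{\zeta}\tilde{c}_i}^{M} \; \prod_{d \in D_i} \prod_{\tilde{d}} T_{\tilde{d}}^{k_d M/e_d}$$
of $Z$, where $\tilde{d}$ runs over the components of the preimage of $d$. The class of $\tilde{d}$ is fixed by $\delta_{\chi(d)}$. For $v \in V$ we thus have $\langle \tilde{d}, v \rangle = \chi(d) \langle \tilde{d}, v \rangle$, and so $\langle \tilde{d}, v \rangle = 0$ by (2.2.1.2). We also have $\langle \delta_{\zeta}\tilde{c}_i, v \rangle = \zeta^{-1} f_i(v)$. We choose the direction of twists so that $T_c$ acts on homology by $v \mapsto v + \langle c, v \rangle [c]$. Since the curves occurring in $\psi_i$ are disjoint, we obtain
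$$ \psi_i(v) = v + M f_i(v)\, v_i \qquad (v \in V). \leqno{(2.2.1.4)}$$

\medskip\noindent
{\em Step 3. A symmetric group.} Let $H \subset {\rm GL}(V)$ be generated by the maps (2.2.1.4). As $M$ is prime to $p$, the group $H$ contains $\tau_i : v \mapsto v + a_i f_i(v) v_i$ for any $a_i \in \F_p^{\times}$. Choose $a_1, \dots, a_{2r}$ successively so that $a_i a_{i+1} b_{i,i+1}^2 = 1$. Then (2.2.1.1) and (2.2.1.3) give the braid relations
$$ \tau_i\tau_{i+1}\tau_i = \tau_{i+1}\tau_i\tau_{i+1}, \qquad \tau_i\tau_j = \tau_j\tau_i \quad (|i-j|>1).$$
It follows that, for $1 \leq j < r$, conjugation by $\tau_{2j}\tau_{2j-1}\tau_{2j+1}\tau_{2j}$ interchanges $\tau_{2j-1}$ and $\tau_{2j+1}$ and fixes every other $\tau_i$ with $i$ odd. The $r$ elements $\tau_1, \tau_3, \dots, \tau_{2r-1}$ are distinct, because the image of $\tau_i - 1$ is the line spanned by $v_i$. Hence a subgroup of $H$ maps onto the symmetric group on these elements, and $A_r$ is a section of $H$.

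Finally, represent the $\varphi_i^M$ by automorphisms of $\pi_1(Y)$ which preserve $\pi_1(Z)$ and induce $\psi_i$ on its homology, as at the end of 1.1. Since $\pi_1(Y)[M] \subset \pi_1(Z)$, we have $\pi_1(Y)[M][p] \subset \pi_1(Z)[p]$. So the subgroup of $\Aut(Q_M(\pi_1(Y)))$ generated by these automorphisms acts on $H_1(Z,\F_p) = \pi_1(Z)/\pi_1(Z)[p]$, and it maps onto $H$. $\;\;\Box$

\sect{3. Mapping class groups}

We return to the notation $S = S_{g,n}$, $\Pi = \pi_1(S,x)$ of the Introduction.

\head{3.1. Point-pushing groups.} Let $c$ be a simple closed curve on a surface $X$, and let $y \in X \setminus c$. Join $y$ to $c$ by an embedded arc which meets $c$ only at its end. Pushing a parallel copy of $c$ along the arc and across $y$, we get a curve $d$ such that $c$ and $d$ bound an annulus in $X$ containing $y$. We call $d$ a {\em companion} of $c$. The class $T_cT_d^{-1} \in \Gamma(X_y)$ is the push of $y$ along a core of this annulus ([FM; Fact 4.7]). In $H_1(X_y,\Z)$ we have $[d] = [c] \pm [\epsilon]$, where $\epsilon$ is a small loop around $y$.

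\head{Lemma 3.1.1.} {\em For each $r$, there is an integer $R$ with the following property. If a surface $X$ has at least $R$ punctures and $y \in X$, then $\Push(\pi_1(X,y))$ involves $A_r$ on $Q_M(\pi_1(X_y))$ for some $M$.}

\pf Draw a row of simple closed curves $c_1, \dots, c_{2r}$ in a disk, so that consecutive curves cross in $2q$ points and the other pairs are disjoint. Algebraic intersection numbers in a disk are zero, so consecutive curves have $q$ crossings of each sign. Thus (b) holds. Let $R$ be the number of components of the complement of their union $C$.

We may place the disk in the compactification of $X$ so that $C \subset X_y$ and every complementary component contains a puncture of $X$. Then (a) holds on $Y := X_y$. Let $d_i$ be a companion of $c_i$ and let $\varphi_i := T_{c_i}T_{d_i}^{-1}$. Join $y$ to a puncture of $X$ by an arc which misses $C$. Intersection with this arc is a linear form on $H_1(Y,\Q)$ which vanishes on $H_1(C,\Q)$ and takes the value $\pm 1$ on $[d_i] = [c_i] \pm [\epsilon]$. So (c) holds, and Proposition 2.2.1 applies. $\;\;\Box$

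\head{Theorem 3.1.2.} {\em For every $S$ and every $r$, the group $\Push(\Pi)$ involves $A_r$ on $Q_{N,M}(\pi_1(S_x))$ for some $N$ and $M$.}

\pf Let $X \rightarrow S$ be an abelian covering of exponent dividing $N$, and let $O \subset X$ be the fiber over $x$. Then $\pi_1(X \setminus O)$ contains $\pi_1(S_x)[N]$. Let $\ell$ be a loop in $X$ based at $y \in O$. An isotopy of $S$ which pushes $x$ along the image of $\ell$ lifts to an isotopy of $X$ which moves each point $\sigma y$ of $O$ along $\sigma\ell$, where $\sigma$ runs over the deck transformations. By Lemma 1.1.3 (1), we may fill in any points of $O$ and work with the resulting mapping classes.

Suppose first that $n \geq 1$, so that $\Pi$ is free of rank $b \geq 2$. Let $X$ correspond to $\Pi[N]$. It has at least $N^{b-1}$ punctures. Fill in all points of $O$ except $y$. The lifted isotopies then give all of $\Push(\pi_1(X,y))$, and Lemma 3.1.1 applies for large $N$.

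Suppose now that $n = 0$, so that $g \geq 2$. Cut $S$ along a non-separating curve which misses $x$, and glue $N$ copies of the result in a cycle to obtain a cyclic covering $X$. Let $\sigma$ be the rotation by $N/q$ copies, and let $\Sigma$ be the interior of a union of $N/q$ consecutive copies with $y \in \Sigma$. Then $\Sigma \cap \sigma\Sigma = \emptyset$, and the genus $(g-1)N/q$ of $\Sigma$ is at least $r$ for large $N$. Choose a chain $c_1, \dots, c_{2r}$ in $\Sigma \setminus \{y\}$, that is, consecutive curves meet once and the other pairs are disjoint. Choose companions $d_i \subset \Sigma$. On $Y := X \setminus \{y, \sigma y\}$, the lifted isotopies give the classes
$$ \varphi_i = T_{c_i}\, T_{d_i}^{-1}\, T_{\sigma c_i}\, T_{\sigma d_i}^{-1}. $$
We check that they form an admissible system. Condition (b) is clear. The $4r$ curves $c_j, \sigma c_j$ have a non-singular intersection matrix, so they are independent in $H_1(X,\Q)$. Since $H_1(C,\Z)$ is generated by the $c_j$, this proves (a). It also proves (c) for $\sigma c_i$ and $\sigma d_i$, which are homologous in $X$. Finally, $[\epsilon]$ is non-zero in $H_1(Y,\Q)$ and zero in $H_1(X,\Q)$, into which $H_1(C,\Q)$ injects. So $[\epsilon]$, and hence $[d_i]$, lies outside $H_1(C,\Q)$. Proposition 2.2.1 completes the proof. $\;\;\Box$

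\head{3.2. One-holed tori.} Closed surfaces and $S_{1,1}$ have no point-pushing subgroup. They are covered by the following theorem.

\head{Theorem 3.2.1.} {\em Let $a, b$ be simple closed curves on $S$ which cross exactly once. For every $r$, the group $\langle T_a, T_b \rangle$ involves $A_r$ on $Q_{N,M}(\Pi)$ for some $N$ and $M$.}

\pf A regular neighborhood of $a \cup b$ is a one-holed torus. Take the base point on its boundary, and let $\Pi_0$ be its fundamental group. Then $\langle T_a, T_b \rangle$ preserves $\Pi_0$, and its image in $\Out(\Pi_0)$ is $\Gamma(S_{1,1})$. If $n \geq 1$, then $\Pi_0$ is a free factor of $\Pi$. If $n=0$, write $\Pi = \langle a_j, b_j \,|\, \prod_j [a_j,b_j] \rangle$ with $\Pi_0 = \langle a_1, b_1 \rangle$. A retraction onto $\Pi_0$ is then given by $a_2 \mapsto b_1$, $b_2 \mapsto a_1$ and $a_j, b_j \mapsto 1$ for $j>2$. By Lemma 1.1.3 (2), it suffices to treat $\Gamma(S)$ for $S = S_{1,1} = (\R^2 \setminus \Z^2)/\Z^2$.

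The covering of $S$ which corresponds to $\Pi[N]$ is
$$ Y := (\R^2 \setminus N^{-1}\Z^2)/\Z^2 \longrightarrow S; \qquad (u,v) \mapsto (Nu,Nv).$$
For $1 \leq i \leq 2r$, define $h_i : \R^2/\Z^2 \rightarrow \R/\Z$ by $h_i(u,v) := v - qiu$. Its level sets are simple closed curves, parametrized by $u$. Let $\gamma_i \subset S$ be the level set $h_i = 1/2$. Its preimage in $Y$ consists of the $N$ curves
$$ h_i = (2j+1)/2N \qquad (j \in \Z/N\Z), \leqno{(3.2.1.1)}$$
each of degree $N$ over $\gamma_i$. So $T_{\gamma_i}^N$ lifts to the product $\varphi_i$ of the twists about these curves.

Fix $s_1, \dots, s_{2r} \in \R/\Z$ such that the curves $h_i = s_i$ have no triple point. Let $c_i$ be a curve (3.2.1.1) whose level is within $1/N$ of $s_i$, and let $D_i$ consist of the other $N-1$ curves. We claim that this system is admissible for large $N$.

For large $N$, the $c_i$ have no triple point, and every complementary region contains a disk of radius independent of $N$. Hence every region contains a puncture, and (a) holds. The curves $c_i$ and $c_j$ cross in $q|i-j|$ points, all of the same sign. So (b) holds.

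To prove (c), let $d \in D_i$ have level $s$. It meets $\bigcup_{j \neq i} c_j$ in at most $4qr^2$ points, and the slopes of all the curves are independent of $N$. So there is an $\eta>0$, depending only on $q$ and $r$, and a point $z \in d$ at distance at least $\eta$ from $\bigcup_{j \neq i} c_j$. Choose $u_0 \in N^{-1}\Z$ within $1/N$ of the first coordinate of $z$. Consider the vertical segment
$$ u = u_0, \qquad s - 1/2N \leq h_i \leq s + 1/2N. $$
It joins two punctures of $Y$, crosses $d$ once, and misses $c_i$. For large $N$, it lies within distance less than $\eta$ of $z$, so it misses all of $C$. Intersection with this segment vanishes on $H_1(C,\Q)$ and does not vanish on $[d]$. This proves (c), and the theorem follows from Proposition 2.2.1 and Lemma 1.1.3 (1). $\;\;\Box$

\head{3.3. Congruence completions.} Let $B$ be the fundamental group of the space of ordered pairs of distinct points of $S$. It is an extension
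$$ 1 \longrightarrow \pi_1(S_x) \longrightarrow B \longrightarrow \Pi \longrightarrow 1$$
whose outer action is given by $\Push$. We can now answer (I).

\head{Theorem 3.3.1.} {\em For any class $\cC$ and any $S$, the following are equivalent.}\\
(1) {\em $\cC = \cF$, or $\cC = (p)$ for some prime $p$.}\\
(2) {\em $\check{\Gamma}(S_x)^{\cC} \rightarrow \check{\Gamma}(S,x)^{\cC}$ is an isomorphism.}\\
(3) {\em $\check{\Pi}^{\cC} \rightarrow \widehat{\Pi}^{\cC}$ is an isomorphism.}\\
(4) {\em $\widehat{\pi}_1(S_x)^{\cC} \rightarrow \widehat{B}^{\cC}$ is injective.}\\
(5) {\em $\check{\Pi}^{\cC}$ has an open pro-$\cC$ subgroup.}\\
{\em If $S \neq S_{0,3}$, they are also equivalent to}\\
(6) {\em $\check{\Gamma}(S)^{\cC}$ has an open pro-$\cC$ subgroup.}\\
{\em When they fail, every finite group is a section of a finite quotient of the kernel of the map in $(3)$.}

\pf The implication (1) $\Rightarrow$ (2) is due to Boggi ([B; \S\S 2.1--2.2 and Proposition 2.4]), and (2) $\Rightarrow$ (3) follows by restriction.

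For (3) $\Rightarrow$ (4), we use the argument of [An]. The non-abelian free pro-$\cC$ group $\widehat{\pi}_1(S_x)^{\cC}$ has trivial center. So the closure of the image of $B$ in its automorphism group is an extension of $\check{\Pi}^{\cC}$ by $\widehat{\pi}_1(S_x)^{\cC}$. By (3), this closure is a pro-$\cC$ group, and hence a quotient of $\widehat{B}^{\cC}$. This gives (4). If (4) holds, the outer action of $\Pi$ factors through $\widehat{B}^{\cC}/\widehat{\pi}_1(S_x)^{\cC}$, which gives (5). Also (1) $\Rightarrow$ (6), because the automorphism group of a finitely generated pro-$p$ group is virtually pro-$p$ ([RZ; Lemma 4.5.5]).

Assume now that (1) fails. If only one prime $p$ divides the orders of the groups in $\cC$, then $\cC = (p)$. So $\cC$ contains $\Z/p\Z$ and $\Z/q\Z$ for two primes $p \neq q$, and therefore contains all the groups (1.1.2). By Theorem 3.1.2, every $A_r$ is a section of a finite quotient of $\check{\Pi}^{\cC}$. The same holds for $\check{\Gamma}(S)^{\cC}$ if $S \neq S_{0,3}$. For $g \geq 1$ this is Theorem 3.2.1, and for $g = 0$ it is Theorem 3.1.2 applied to $S_{0,n-1}$. Since $\cC \neq \cF$, we have $A_r \notin \cC$ for all large $r$. By (1.1.1), a profinite group with an open normal pro-$\cC$ subgroup has only finitely many $A_r$ among the sections of its finite quotients. Thus (5) and (6) fail. The last assertion also follows from (1.1.1), since $\widehat{\Pi}^{\cC}$ is a pro-$\cC$ group. $\;\;\Box$

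\medskip
For $g \geq 2$, let $\Upsilon_{g,n} \subset \Gamma(S_{g,n})$ be the inverse image of the centralizer of a hyperelliptic involution in $\Gamma(S_{g,0})$, and let $\Upsilon_{1,n} := \Gamma(S_{1,n})$. We have $\Upsilon_{2,n} = \Gamma(S_{2,n})$. The congruence subgroup property for $\Upsilon_{g,n}$ is defined by means of its closure in $\check{\Gamma}(S_{g,n})^{\cC}$. Our answer to (II) is as follows.

\head{Corollary 3.3.2.} (1) {\em If $\cC$ is neither $\cF$ nor a class $(p)$, then no $\Gamma(S)$ with $S \neq S_{0,3}$ and no $\Upsilon_{g,n}$ has the $\cC$-congruence subgroup property.}\\
(2) {\em If $\Z/2\Z \in \cC$, then $\Upsilon_{g,n}$ has the property if and only if $\cC = \cF$ or $\cC = (2)$.}\\
(3) {\em For $n \geq 4$, $\Gamma(S_{0,n})$ has the property if and only if $\cC = \cF$ or $\cC = (p)$ for some $p$.}

\pf The property implies that the congruence completion has an open pro-$\cC$ subgroup. For $\Gamma(S)$, assertion (1) therefore follows from Theorem 3.3.1. The group $\Upsilon_{g,n}$ contains the twists about two curves which cross once, so Theorem 3.2.1 and the last paragraph of the preceding proof apply to it too. Assertions (2) and (3) follow from (1) and the known positive cases, for which see [B; Theorem 1.4 (ii) and Corollary 5.4]. $\;\;\Box$

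\sect{4. The outer Galois representation}

Let $\mathfrak{F}$ be the \'etale fundamental group of $\mathbb{P}^1_{\overline{\Q}} \setminus \{0,1,\infty\}$. For a field $k \subset \overline{\Q}$, write $\Gal_k := \Gal(\overline{\Q}/k)$. The outer action of $\Gal_{\Q}$ on the maximal pro-$p$ quotient of $\mathfrak{F}$, studied by Ihara ([Ih]), has virtually pro-$p$ image. In this section, we show that the image involves every finite group once a second prime is allowed.

\head{4.1. Cyclotomic specialization.} For a number field $k$, let $k^c$ be the field obtained by adjoining all roots of unity. We use the following form of Hilbert's irreducibility theorem, due to Dvornicich and Zannier.

\head{Theorem 4.1.1} ([DZ; Corollary 1]). {\em Let $f \in k^c[s,y]$ have positive degree in $y$, and suppose that $f(s^j,y)$ is irreducible in $k^c[s,y]$ for every $j \geq 1$. Then $f(\xi,y)$ is irreducible in $k^c[y]$ for all but finitely many roots of unity $\xi$.}

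\head{4.2. Sections of the Galois image.} In the last step of the proof below, we pass to a cyclic covering and fill in punctures. This device is taken from the work of Anderson and Ihara ([AI]).

\head{Theorem 4.2.1.} {\em For every $r$, the group $\Gal_{\Q}$ involves $A_r$ on $Q_{N,M}(\mathfrak{F})$ for some $N$ and $M$. Consequently, its image in the outer automorphism group of the maximal pro-$\cC$ quotient of $\mathfrak{F}$ has an open pro-$\cC$ subgroup if and only if $\cC = \cF$ or $\cC = (p)$ for some $p$.}

\pf In this proof, $\mu_L$ denotes the $L$-th roots of unity in $\overline{\Q}$. Let $R$ be as in Lemma 3.1.1, take $L \geq R$, and let $X := \mathbb{G}_m \setminus \mu_L$, a curve over $\Q$. The complement of the diagonal in $X \times X$ is a family over $X$ with fibers $X \setminus \{t\}$. Let $\mathfrak{G}$ be the \'etale fundamental group of a geometric fiber. The monodromy of the family gives a homomorphism
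$$ \rho : \pi_1(X) \longrightarrow \Out(Q_M(\mathfrak{G})). $$
Its restriction to $\pi_1(X_{\overline{\Q}})$ is induced by $\Push$, and its pull-back to a point $t$ is the outer Galois action for the curve $X \setminus \{t\}$ ([G; XII, XIII]). By Lemma 3.1.1, we can choose $M$ so that $A_r$ is a section of $\rho(\pi_1(X_{\overline{\Q}}))$.

For $e \geq 1$, let $X_e \rightarrow X$ be the covering $s \mapsto s^e$, and let $H_e$ be the image under $\rho$ of the geometric fundamental group of $X_e$. Choose $e$ so that $H_e$ has the least possible order. Then $H_{ej} = H_e$ for all $j$. Since $H_e$ is normal in $H_1$ with cyclic quotient, $A_r$ is a section of $H_e$.

Choose a number field $k$ such that $\pi_1(X_{e,k})$ also has image $H_e$. Let $W \rightarrow X_{e,k}$ be the corresponding Galois covering. Let $f(s,y) \in k[s,y]$, monic in $y$, be the minimal polynomial of a generator of $k(W)$ over $k(s)$. The equalities $H_{ej} = H_e$ say that the pull-back of $W$ by $s \mapsto s^j$ is geometrically connected. So $f(s^j,y)$ is absolutely irreducible for all $j$. By Theorem 4.1.1, the fiber of $W$ over a root of unity $\xi$ is connected over $k^c$, with finitely many exceptions. Choose such a $\xi$ of large $q$-power order and set $t := \xi^e \notin \mu_L$. Then the image of the outer action of $\Gal_{k^c}$ on $Q_M(\mathfrak{G})$, for the curve $X \setminus \{t\}$, is isomorphic to $H_e$.

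Choose $N$ so that $\mu_N$ contains $\mu_L$ and $t$, and consider
$$ \mathbb{P}^1 \setminus \{0,1,\infty\} \;\longleftarrow\; \mathbb{G}_m \setminus \mu_N \;\hookrightarrow\; X \setminus \{t\}, $$
where the left arrow is $z \mapsto z^N$. With the base point $z = 2$, the group $\Gal_{k^c}$ acts compatibly on the three geometric fundamental groups. The middle one contains $\mathfrak{F}[N]$ and maps onto $\mathfrak{G}$. The first assertion now follows from Lemma 1.1.3 (1). The second follows from the first as in the proof of Theorem 3.3.1. $\;\;\Box$

\bigskip
\begin{flushleft}
{\bf References}\\
{[AC]} N. A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. {\bf 54} (1979), 318--327.\\
{[AI]} G. Anderson, Y. Ihara, Pro-$l$ branched coverings of $\mathbb{P}^1$ and higher circular $l$-units, Ann. of Math. (2) {\bf 128} (1988), 271--293.\\
{[An]} M. P. Anderson, Exactness properties of profinite completion functors, Topology {\bf 13} (1974), 229--239.\\
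{[As]} M. Asada, The faithfulness of the monodromy representations associated with certain families of algebraic curves, J. Pure Appl. Algebra {\bf 159} (2001), 123--147.\\
{[BL]} D. E.-C. Ben-Ezra, A. Lubotzky, The congruence subgroup problem for low rank free and free metabelian groups, J. Algebra {\bf 500} (2018), 171--192.\\
{[B]} M. Boggi, Congruence topologies on the mapping class group, J. Algebra {\bf 546} (2020), 518--552. Numbering as in arXiv:1804.06322.\\
{[CD]} W. Y. Chen, P. Deligne, Arithmetic monodromy actions on pro-metabelian fundamental groups of once-punctured elliptic curves, arXiv:1710.05532.\\
{[DZ]} R. Dvornicich, U. Zannier, Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), Duke Math. J. {\bf 139} (2007), 527--554.\\
{[FM]} B. Farb, D. Margalit, A primer on mapping class groups, Princeton Mathematical Series {\bf 49}, Princeton Univ. Press, 2012.\\
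{[G]} A. Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1), Lecture Notes in Mathematics {\bf 224}, Springer, 1971.\\
{[GLLM]} F. Grunewald, M. Larsen, A. Lubotzky, J. Malestein, Arithmetic quotients of the mapping class group, Geom. Funct. Anal. {\bf 25} (2015), 1493--1542.\\
{[HI]} Y. Hoshi, Y. Iijima, A pro-$l$ version of the congruence subgroup problem for mapping class groups of genus one, J. Algebra {\bf 520} (2019), 1--31.\\
{[Ih]} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. (2) {\bf 123} (1986), 43--106.\\
{[LV]} B. Lawrence, A. Venkatesh, Diophantine problems and $p$-adic period mappings, Invent. Math. {\bf 221} (2020), 893--999.\\
{[Lo]} E. Looijenga, Prym representations of mapping class groups, Geom. Dedicata {\bf 64} (1997), 69--83.\\
{[MR]} G. Masbaum, A. W. Reid, All finite groups are involved in the mapping class group, Geom. Topol. {\bf 16} (2012), 1393--1411.\\
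{[RZ]} L. Ribes, P. Zalesskii, Profinite groups, Second edition, Springer, 2010.\\
{[ST]} N. Salter, B. Tshishiku, Arithmeticity of the monodromy of some Kodaira fibrations, Compos. Math. {\bf 156} (2020), 114--157.
\end{flushleft}

\end{document}
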